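\documentclass[english]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\C}{\mathbf{C}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\Var}{\mathbf{Var}}
\newcommand{\Con}{\mathbf{Con}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\sma}{\wedge}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}

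\begin{document}

\title{Point Counting and the $K$-Theory Spectrum of Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a map of ring spectra from the $K$-theory spectrum of varieties to the sphere spectrum either sends the affine line to $0$ or $\pm 1$, or else is given on components by counting points over a finite field. The same holds for maps to $A(\ast)$ and $K(K(\Sph))$, and for $E_\infty$-maps to $K(\Q)$ and $K(K(k))$. We then prove that, after $K(n)$-localization at the characteristic $p$, point counting is the projection of the ring $K(\Var_{/\F_q})$ onto a direct factor. As a consequence it is, up to contractible choice, the only $E_\infty$-map $K(\Var_{/\F_q}) \to \Sph^\wedge_p$ that sends the affine line to $q$.
\end{abstract}

\maketitle

\section{Introduction}

Fix a Noetherian base scheme $S$, for instance the spectrum of a field $k$. The Grothendieck ring $K_0(\Var_{/S})$ records varieties over $S$ up to cutting and pasting, and a ring homomorphism out of it is called a motivic measure. The oldest example counts points over a finite field $\F_q$. It sends the class $\LL$ of the affine line to $q$. Even among integer-valued measures this is one example of many. By specializing the Hodge--Deligne polynomial, one gets measures on complex varieties that send $\LL$ to any prescribed integer.

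Zakharevich \cite{zakharevich} and Campbell \cite{campbell} realized the Grothendieck ring as $\pi_0$ of a spectrum $K(\Var_{/S})$. Campbell equipped it with an $E_\infty$-ring structure and proposed to study it through maps to other spectra, the \emph{derived} motivic measures. He lifted point counting to a map to the sphere spectrum $\Sph$, lifted the Euler characteristic to $A(\ast)$ and $K(\Q)$, and conjectured that there are ring maps to $K(K(\Sph))$ or $K(K(k))$. Since then the $\ell$-adic, Betti and Hodge realizations have been lifted \cite{cwz, bgn}, and so has motivic integration \cite{zhang}.

These are all existence results. In this paper we ask which measures can be lifted multiplicatively, and in how many ways. For all five of the targets above, the answer to the first question is that point counting is singled out.

\begin{thm}\label{main}
Let $\varphi: K(\Var_{/S}) \to R$ be one of the following:
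\begin{enumerate}
\item a map of homotopy ring spectra, where $R$ is $\Sph$, $A(\ast)$ or $K(K(\Sph))$;
\item a map of $E_\infty$-rings, where $\pi_0 R = \Z$ and $L_{K(1)} R \neq 0$ at every prime. Examples are $R = K(\Q)$ and $R = K(K(k))$ for any field $k$.
\end{enumerate}
Suppose that the integer $q = \varphi(\LL)$ is not $0$, $1$ or $-1$. Then $q$ is a prime power, and there is a point $\Spec \F_q \to S$ such that
\[
\varphi[X] = \# X(\F_q) \qquad \text{for every variety } X \text{ over } S.
\]
\end{thm}

No finite field appears in the hypotheses. For example, the integers $q>1$ that occur as the image of $\LL$ under a ring map $K(\Var_{/\Z}) \to \Sph$ are exactly the prime powers. Over an infinite field, any map as in Campbell's conjecture must send $\LL$ to $0$ or $\pm 1$. Theorem \ref{main} follows from a statement at a single prime.

\begin{thm}\label{local}
Let $E$ be a Lubin--Tate spectrum of height $n \geq 1$ at a prime $p$, and let $\varphi: K(\Var_{/S}) \to E$ be a map of homotopy ring spectra. If $n = 1$, assume that $\varphi$ is an $E_\infty$-map. If $\varphi(\LL)$ is neither zero nor a unit, then there are a finite field $F$ of characteristic $p$ and a point $\Spec F \to S$ such that $\varphi[X] = \# X(F)$ for all $X$.
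\end{thm}

The second question concerns the whole spectrum. Campbell observed that point counting splits the unit map, so that $\Sph$ is a wedge summand of $K(\Var_{/\F_q})$. We show that at the characteristic, and at every positive chromatic height, point counting comes from a splitting of rings.

\begin{thm}\label{factor}
Let $q$ be a power of $p$, and let $K(n)$ be the Morava $K$-theory of height $n \geq 1$ at $p$. There is an equivalence of $E_\infty$-rings
\[
L_{K(n)} K(\Var_{/\F_q}) \simeq L_{K(n)} \Sph \times R_n
\]
for some $E_\infty$-ring $R_n$, under which point counting is the first projection.
\end{thm}

The first factor is cut out by the single equation $\LL = q$.

\begin{thm}\label{unique}
Let $q$ be a power of $p$. Let $R$ be either $\Sph^\wedge_p$ or a $K(n)$-local $E_\infty$-ring at $p$, with $n \geq 1$. Then the space of $E_\infty$-maps $K(\Var_{/\F_q}) \to R$ that send $\LL$ to $q \in \pi_0 R$ is contractible.
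\end{thm}

Thus the number of points on the affine line determines the $p$-complete derived point count, on all homotopy groups and with all of its coherences.

The closest earlier result that we know is due to Ellenberg and Larsen \cite{ellenberg_larsen}. They showed that a real-valued motivic measure that is non-negative on every variety is a counting measure. Here positivity is replaced by the existence of a lift, and the estimates are $p$-adic.

The proofs rest on the fact that a derived measure also measures varieties with a group action. First, the permutation actions of $C_p$ and $C_p \times C_p$ on affine space cannot both have the same measure as the trivial action. At height one this follows from a power operation. At greater heights it follows from a relation between tori, which uses the class of a quasi-split torus \cite{rokaeus} and the Brauer relation for $C_p \times C_p$. Ganz recently combined these two ingredients to produce relations in $K_0$; see \cite[\S 2]{becerra_lupercio}. Second, in characteristic $p$ the difference between such an action and the trivial one becomes very small after multiplication by a variety whose residue fields are all large. This is a version of the arguments of Quillen \cite{quillen} and Nesterenko--Suslin \cite{nesterenko_suslin} on the homology of affine groups, carried out by averaging as in the Chevalley--Warning theorem. Together the two facts force the measure to be concentrated on points of small degree. For Theorem \ref{factor} we make the second fact coherent by a descent argument.

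\begin{rmk}
We do not classify the derived measures with $\LL \mapsto 0$ or $\pm 1$. These are the values taken by the stable birational measure \cite{larsen_lunts}, the categorical measure \cite{bll}, and the Euler characteristics of complex and real points. We also prove no uniqueness statement at primes other than the characteristic.
\end{rmk}

\section{Scheme-Theoretic and Homotopical Preliminaries}

In this section we fix a model for the $K$-theory of varieties, describe the classes attached to group actions, and collect what we need about Lubin--Tate spectra.

\subsection{Piecewise Maps}

A \textbf{variety} over $S$ is a separated $S$-scheme of finite type.

\begin{defn}
A \textbf{piecewise map} $X \to Y$ consists of a partition of $X$ into finitely many reduced locally closed subschemes, together with an $S$-morphism from each of them to $Y$. Two piecewise maps are identified if they agree on a common refinement. We write $\Con_{/S}$ for the category of varieties and piecewise maps, and $i\Con_{/S}$ for its groupoid of isomorphisms.
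\end{defn}

The category $\Con_{/S}$ has finite sums and finite products, and products distribute over sums. So the classifying space of $i\Con_{/S}$ is an $E_\infty$-semiring \cite{ggn}.

\begin{defn}
The $E_\infty$-ring $K(\Var_{/S})$ is the group completion of $|i\Con_{/S}|$ with respect to disjoint union.
\end{defn}

\begin{rmk}
The ring of components is $K_0(\Var_{/S})$. Over a field, this spectrum agrees with Zakharevich's by \cite{klmms}, and hence with Campbell's by \cite{campbell_zakharevich}. As in \cite{campbell}, the multiplication is induced by the product of varieties. We use this model throughout.
\end{rmk}

\begin{example}
Let $\Spec F \to S$ be a point with $F$ finite. The functor $X \mapsto X(F)$ from $\Con_{/S}$ to finite sets preserves sums and products. By the Barratt--Priddy--Quillen theorem it induces an $E_\infty$-map $K(\Var_{/S}) \to \Sph$. This is \textbf{point counting}.
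\end{example}

\begin{lem}\label{spread}
There is a piecewise map $X \to T$ if and only if $T$ has a point over every residue field of $X$.
\end{lem}
\begin{proof}
A point of $T$ over the residue field at a generic point of $X$ extends to an open subset of $X_{\mathrm{red}}$. Now use Noetherian induction. The converse is clear.
\end{proof}

\begin{example}\label{Y_N}
Suppose that $S$ has characteristic $p$. Let $Y_N \subset \A^N$ be the open subset on which every non-trivial $\F_p$-linear combination of the coordinates is invertible. A variety admits a piecewise map to $Y_N$ exactly when each of its residue fields has dimension at least $N$ over $\F_p$.
\end{example}

\subsection{Group Actions}

An action of a discrete group $G$ on a variety $X$ gives a map $BG \to |i\Con_{/S}|$, and so a class
\[
[X]_G \in K(\Var_{/S})^0(BG).
\]
The following properties are read off from the construction.
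\begin{enumerate}
\item The class $[X]_G$ is natural in $G$ and invariant under equivariant piecewise isomorphism. For the trivial action it is the constant class $[X]$.
\item It is additive for $G$-stable partitions and multiplicative for products.
\item For a finite $G$-set $\Omega$, the class $[\Omega]_G$ of $\Omega \times S$ comes from the usual class in the stable cohomotopy of $BG$. For $G$ finite and $\Omega = G$, this is the transfer $\Sigma^\infty_+ BG \to \Sph$.
\item If $C_p$ permutes the factors of $X^p$ cyclically, then $[X^p]_{C_p} = P[X]$, where $P$ is the total $p$th power operation.
\end{enumerate}

We will use the following form of the no-name lemma.

\begin{lem}\label{noname}
Let $S$ be affine. Let a finite group $G$ act freely on a quasi-affine variety $Y$ and linearly on $V = \A^d$. Then $[Y]_G\,[V]_G = [Y]_G\, \LL^d$.
\end{lem}
\begin{proof}
The map $Y \to Y/G$ is a $G$-torsor over a Noetherian scheme, and $Y \times V$ descends to a vector bundle on $Y/G$. Choose a finite partition of $Y/G$ into locally closed subsets over which this bundle is trivial. Pulling back gives an equivariant piecewise isomorphism between $Y \times V$ and $Y \times \A^d$, where $G$ acts trivially on $\A^d$.
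\end{proof}

\subsection{Lubin--Tate Spectra}\label{LT}

Let $E$ be a Lubin--Tate spectrum of height $n$ over a perfect field $\kappa$ of characteristic $p$. The ring $E_0 = W(\kappa)[[u_1, \dots, u_{n-1}]]$ is a Noetherian local domain of characteristic zero. Let $\m$ be its maximal ideal, and let $C$ be an algebraic closure of its fraction field. For a finite abelian $p$-group $G$, let $\epsilon: E^0(BG) \to E_0$ be restriction to the base point. We need four facts.

\begin{enumerate}
\item[(E1)] The ring $E^0(BG)$ is finite and free over $E_0$, and it is local with maximal ideal $\epsilon^{-1}(\m)$ \cite[\S 5]{hkr}.
\item[(E2)] There are $E_0$-algebra maps $\chi_\alpha: E^0(BG) \to C$, indexed by the homomorphisms $\alpha: \Z_p^n \to G$. They are natural in $G$ and jointly injective, and $\chi_0 = \epsilon$. On the class of a finite $G$-set, $\chi_\alpha$ gives the number of points fixed by the image of $\alpha$ \cite[Thms.\ C and D]{hkr}.
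\item[(E3)] If $\alpha: \Z_p^n \to C_p$ is non-zero, then $\chi_\alpha \circ P: E_0 \to C$ is a ring homomorphism. Indeed, $P$ is multiplicative, and it is additive modulo the transfer \cite[Ch.\ VIII]{bmms}, which $\chi_\alpha$ kills.
\item[(E4)] Every non-zero $K(n)$-local $E_\infty$-ring admits an $E_\infty$-map to a Lubin--Tate spectrum of height $n$ with $\kappa$ algebraically closed \cite{bsy}.
\end{enumerate}

The next lemma is used in the proofs of all of the main theorems.

\begin{nota}
Let $U$ be an elementary abelian $p$-group. For $a = (a_1, \dots, a_N) \in \F_p^N$, define $\Delta_a: U \to U^N$ by $u \mapsto (a_1 u, \dots, a_N u)$.
\end{nota}

\begin{lem}[Averaging]\label{averaging}
Let $h$ be $E$ or $K(n)$, and let $J \subset h^*(BU)$ be the ideal of classes whose restriction to the base point is divisible by $p$. For every $y \in h^*(BU^N)$,
\[
\sum_{a \in \F_p^N} \Delta_a^* y \in J^N .
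\]
\end{lem}
\begin{proof}
Since $h^*(BU)$ is finite and free over $h^*$, the K\"unneth formula reduces us to an external product $y = y_1 \times \dots \times y_N$. The sum is then
\[
\prod_{i=1}^N \Big( \sum_{b \in \F_p} b^* y_i \Big),
\]
where $b^*$ is induced by multiplication by $b$ on $U$. At the base point, the $i$th factor restricts to $p$ times the restriction of $y_i$. So each factor lies in $J$.
\end{proof}

For $h = K(n)$ the ideal $J$ is nilpotent. For $h = E$ we work in degree zero, and (E1) shows that for each $j$ we have $J^N \subset \m^j E^0(BU)$ once $N$ is large.

\section{Permutation Actions}

Throughout this section $E$ is as in Section \ref{LT}, and $\varphi: K(\Var_{/S}) \to E$ is a map of homotopy ring spectra. We compare the measure of a permutation action on affine space with that of the trivial action.

\begin{nota}
We write $\mu(X) = \varphi[X] \in E_0$ and $q = \varphi(\LL)$. For a $G$-variety we write $\langle X \rangle = \varphi[X]_G \in E^0(BG)$. For $r = 1, 2$, let $U_r = \F_p^r$ act on $\A^{U_r}$ by permuting the coordinates, and put
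\[
\delta_r = \langle \A^{U_r} \rangle - q^{p^r} \in E^0(BU_r).
\]
\end{nota}

We begin by simplifying the base. For $W \subset S$ locally closed, the class $[W]$ is idempotent, so $\mu(W)$ is $0$ or $1$. Choose a closed subset $Z \subset S$ that is minimal with $\mu(Z) = 1$. By inclusion--exclusion $Z$ is irreducible, and by minimality $\mu(W) = 1$ for every non-empty open $W \subset Z$. The ring $K(\Var_{/W})$ is the direct factor of $K(\Var_{/S})$ cut out by $[W]$. Hence $\varphi$ restricts to a ring map on this factor, and $\mu(X) = \mu(X \times_S W)$ for all $X$.

\emph{We may therefore assume that $S$ is integral and affine, and we may shrink $S$ whenever it is convenient.} Let $k$ be its function field.

\subsection{Away from the Characteristic}

\begin{prop}\label{tame}
If $k$ does not have characteristic $p$ and $q \in \m$, then $\delta_1 = \delta_2 = 0$.
\end{prop}
\begin{proof}
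Shrink $S$ so that $p$ is invertible. Let $V \subset \A^{U_1}$ be the hyperplane on which the coordinates sum to zero. The group $U_1$ acts freely on $V - 0$, so Lemma \ref{noname} gives
\[
(\langle V \rangle - 1)(\langle V \rangle - q^{p-1}) = 0 .
\]
The first factor restricts to $q^{p-1} - 1$ at the base point, so it is a unit by (E1). Thus $\langle V \rangle = q^{p-1}$. The representation $\A^{U_r}$ is the sum of a trivial line and of pullbacks of $V$ along surjections $U_r \to U_1$, one for each subgroup of index $p$. The result follows.
\end{proof}

\subsection{At the Characteristic}

\begin{lem}\label{large}
Suppose that $k$ has characteristic $p$. If $X$ admits a piecewise map to $Y_N$, then $\mu(X)\, \delta_r \in J^N$.
\end{lem}
\begin{proof}
By additivity we may assume that $X$ carries functions $f_1, \dots, f_N$ such that $f_a = \sum a_i f_i$ is a unit for every non-zero $a \in \F_p^N$.

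Let $\exp(t) = \sum_{m<p} t^m/m!$ be the truncated exponential. Modulo $t^p$ we have $\exp(bt)\exp(b't) = \exp((b+b')t)$. Sending the $j$th generator of $U = U_r$ to $\exp(t_j)$ gives an isomorphism
\[
\F_p[U] \cong \F_p[t_1, \dots, t_r]/(t_1^p, \dots, t_r^p).
\]
We regard $V = \A^U$ as the affine space underlying this algebra. Let an element $(u^{(1)}, \dots, u^{(N)})$ of $U^N$ act on $X \times V$, over $X$, as multiplication by
\[
\prod_{j=1}^r \exp\Big( \sum_{i=1}^N f_i\, u^{(i)}_j\, t_j \Big).
\]
Let $y \in E^0(BU^N)$ be the class of this action.

After restriction along $\Delta_a$, an element $u \in U$ acts by $\prod_j \exp(f_a u_j t_j)$. For $a = 0$ this is the trivial action. For $a \neq 0$, the algebra automorphism $t_j \mapsto f_a t_j$ identifies it with the product of $X$ and the permutation action on $V$. Therefore
\[
\sum_a \Delta_a^* y = \mu(X)\big( q^{p^r} + (p^N - 1) \langle V \rangle \big) = p^N \mu(X) \langle V \rangle - \mu(X)\, \delta_r .
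\]
The left side lies in $J^N$ by Lemma \ref{averaging}, and so does $p^N$.
\end{proof}

\begin{prop}\label{wild}
Suppose that $k$ has characteristic $p$ and that $\delta_r \neq 0$ for $r=1$ or $r = 2$. Then $k$ is finite. If moreover $q \neq 0$, then there is a finite extension $F$ of $k$ such that $\mu(X) = \#X(F)$ for all $X$.
\end{prop}
\begin{proof}
Choose an $E_0$-linear form on $E^0(BU_r)$ whose value $b$ on $\delta_r$ is non-zero. Lemma \ref{large} gives the following: if $X_N$ is a sequence of varieties such that $X_N$ admits a piecewise map to $Y_N$, then
\begin{equation}\label{limit}
b\, \mu(X_N) \longrightarrow 0
\end{equation}
in the $\m$-adic topology.

If $k$ is infinite, then $Y_N(k) \neq \emptyset$, so we may take $X_N$ to be a non-empty open subset of $S$. Then $\mu(X_N) = 1$, which contradicts (\ref{limit}). So $k$ is finite and $S = \Spec k$.

Let $k_d$ be the extension of $k$ of degree $d$, and put $m_d = \mu(\Spec k_d)$. Decomposing $k_d \otimes_k k_{d'}$ gives
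\[
m_d\, m_{d'} = \gcd(d,d')\, m_{\operatorname{lcm}(d,d')} .
\]
Taking $d = d'$ shows that $m_d$ is $0$ or $d$. The same relation then shows that the set of $d$ with $m_d = d$ is closed under passing to divisors and to least common multiples. So those of its members that divide $N!$ are exactly the divisors of a single integer $d(N)$, and $d(N)$ divides $d(N+1)$.

Given $X$, let $Z_N \subset X$ be the finite set of closed points whose degree divides $N!$. By the previous paragraph, $\mu(Z_N) = \#X(k_{d(N)})$. Every residue field of $X - Z_N$ has dimension greater than $N$ over $\F_p$. By Example \ref{Y_N} and (\ref{limit}),
\[
b\, \big( \mu(X) - \#X(k_{d(N)}) \big) \longrightarrow 0 .
\]
If $d(N)$ is unbounded, then taking $X = \A^1$ gives $bq = 0$, and so $q = 0$. Otherwise $d(N)$ is eventually equal to some $d$, and $\mu(X) = \#X(k_d)$ for all $X$.
\end{proof}

\subsection{Tori}

It remains to show that $\delta_1$ and $\delta_2$ cannot both vanish. At heights $n \geq 2$ we use the action of $\GL_r(\Z)$ on $\Gm^r$. \emph{In this subsection we assume that $q \in \m$.}

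\begin{defn}
Let $G$ be a discrete group, and let $\Lambda$ be a $G$-lattice, that is, a $G$-module that is finitely generated and free over $\Z$. We put
\[
t(\Lambda) = \langle \Lambda \otimes \Gm \rangle \in E^0(BG).
\]
\end{defn}

This class is natural in $G$, and $t(\Lambda \oplus \Lambda') = t(\Lambda)\,t(\Lambda')$. Its restriction to the base point is a power of the unit $q - 1$. Since $BG$ is connected, $t(\Lambda)$ is a unit.

\begin{lem}\label{exact}
If $0 \to \Lambda' \to \Lambda \to \Lambda'' \to 0$ is an exact sequence of $G$-lattices, then $t(\Lambda) = t(\Lambda')\,t(\Lambda'')$.
\end{lem}
\begin{proof}
Let $H_r \subset \GL_{2r}(\Z)$ be the group of block upper triangular matrices with two diagonal blocks of size $r$, and let $D_r \subset H_r$ be the block diagonal subgroup. Quillen \cite[Thm.\ $1'$]{quillen} proved that $\varinjlim D_r \to \varinjlim H_r$ induces an isomorphism on integral homology.

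The group $H_r$ acts on a tautological exact sequence of lattices. Let $w_r \in E^0(BH_r)$ be the class $t(\Lambda)\,t(\Lambda')^{-1}t(\Lambda'')^{-1} - 1$ for this sequence. Restricting from $H_{r+1}$ to $H_r$ adds a split sequence of trivial lattices, so $w_{r+1}$ restricts to $w_r$. Moreover $w_r$ restricts to zero on $D_r$.

Let $Q_r$ be the cofiber of $BD_r \to BH_r$. Since $D_r$ is a retract of $H_r$, the kernel of $E^0(BH_r) \to E^0(BD_r)$ is $\widetilde{E}^0(Q_r)$. The homotopy colimit of the $Q_r$ is acyclic, so the Milnor sequence gives $\varprojlim \widetilde{E}^0(Q_r) = 0$. Hence every $w_r$ is zero. After adding trivial lattices, any exact sequence of $G$-lattices is pulled back from the tautological one along a homomorphism $G \to H_r$.
\end{proof}

\begin{lem}\label{isogeny}
Let $G$ be a finite $p$-group. If $\Lambda[1/p] \cong \Lambda'[1/p]$ as $G$-modules, then $t(\Lambda) = t(\Lambda')$.
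\end{lem}
\begin{proof}
We may regard $\Lambda'$ as a sublattice of $\Lambda$ of $p$-power index. Every composition factor of $\Lambda/\Lambda'$ is $\F_p$ with the trivial action, so we may assume that $\Lambda/\Lambda' = \F_p$. The fiber product $M = \Lambda \times_{\F_p} \Z$ fits into exact sequences
\[
0 \to \Lambda' \to M \to \Z \to 0, \qquad 0 \to p\Z \to M \to \Lambda \to 0 .
\]
By Lemma \ref{exact}, $t(\Lambda')(q-1) = (q-1)\,t(\Lambda)$.
\end{proof}

\begin{prop}\label{nontrivial}
Suppose that $q \in \m$ and $q \neq 0$.
\begin{enumerate}
\item If $n = 1$ and $\varphi$ is an $E_\infty$-map, then $\delta_1 \neq 0$.
\item If $n \geq 2$, then $\delta_1$ and $\delta_2$ are not both zero.
\end{enumerate}
\end{prop}
\begin{proof}
(1) We have $\delta_1 = P(q) - q^p$. Since $E_0 = W(\kappa)$, we can write $q = p^a v$ with $a \geq 1$ and $v$ a unit. Let $\alpha \neq 0$. By (E1) and (E3), $\chi_\alpha P(q)$ is $p^a$ times a unit of the integral closure of $E_0$ in $C$. On the other hand $q^p$ is $p^{ap}$ times a unit. These are different.

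(2) Suppose that $\delta_1 = \delta_2 = 0$, and put $U = U_2$. Then $\langle \A^\Omega \rangle = q^{|\Omega|}$ for every transitive $U$-set $\Omega$. Since $n \geq 2$, there is a surjection $\alpha: \Z_p^n \to U$. Write $\chi = \chi_\alpha$.

Let $Y$ be a $U$-variety with an equivariant map $\pi: Y \to U/H$, where $H$ has index $p$. The map $(c,y) \mapsto (c - \pi(y), y)$ identifies $U/H \times Y$ with $p$ copies of $Y$. As $\chi\langle U/H \rangle = 0$ by (E2), we get $\chi \langle Y \rangle = 0$.

Now partition $\A^\Omega$ according to the set of non-zero coordinates. The only $U$-stable subsets of $\Omega$ are $\emptyset$ and $\Omega$. Every other orbit of subsets maps to some $U/H$ with $H$ of index $p$, and so contributes zero. Thus
\[
\chi\, t(\Z[\Omega]) = \chi \langle \Gm^\Omega \rangle = q^{|\Omega|} - 1 .
\]

Let $H$ run over the $p+1$ subgroups of index $p$ in $U$. The lattices
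\[
\Z[U] \oplus \Z^p \qquad \text{and} \qquad \bigoplus_H \Z[U/H]
\]
become isomorphic after inverting $p$. Indeed, each is then the sum of $p+1$ trivial modules and of the augmentation ideals of the groups $U/H$. By Lemma \ref{isogeny}, $q$ is a root of the polynomial
\[
g(x) = (1 - x^{p^2})(1 - x)^p - (1 - x^p)^{p+1} .
\]
This polynomial vanishes modulo $p$. Its constant term is $0$ and its linear term is $-px$. So $g(x) = -px\,(1 + x\,g_1(x))$ for some $g_1 \in \Z[x]$. Since $q \in \m$, the element $g(q)$ is a unit multiple of $pq$, which is not zero. This is a contradiction.
\end{proof}

\section{Ring Maps out of $K(\Var_{/S})$}

We can now prove the classification.

\begin{proof}[Proof of Theorem \ref{local}]
Reduce to an integral affine base with function field $k$, as in the previous section. By hypothesis $q \in \m$ and $q \neq 0$. Proposition \ref{nontrivial} shows that some $\delta_r$ is non-zero. By Proposition \ref{tame}, the field $k$ has characteristic $p$. Now apply Proposition \ref{wild}.
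\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Choose a prime $p$ dividing $q$.

In case (1), recall that the trace $A(\ast) = K(\Sph) \to \Sph$ is an $E_\infty$-map \cite{bgt}. Applying $K$ to it gives a ring map $K(K(\Sph)) \to K(\Sph)$. So each of the three targets admits a ring map to $\Sph$, and hence to a Lubin--Tate spectrum $E$ of height $2$ at $p$.

In case (2), (E4) gives an $E_\infty$-map from $R$ to a Lubin--Tate spectrum $E$ of height $1$ at $p$. The two examples satisfy the hypothesis because there are $E_\infty$-maps $K(K(k)) \to K(\Z) \to K(\Q) \to KU$.

In both cases $\pi_0 R = \Z$ injects into $E_0$, and the image of $q$ is neither zero nor a unit. Apply Theorem \ref{local} to the composite $K(\Var_{/S}) \to R \to E$.
\end{proof}

\subsection{Specialization}

If $k$ has characteristic zero, the motivic volume gives a ring map $K_0(\Var_{/k((t))}) \to K_0(\Var_{/k})$ that preserves $\LL$ \cite{nicaise_shinder}. For a finite residue field no such map exists on spectra, in either equal or mixed characteristic.

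\begin{cor}
Let $k'$ be a field and let $k$ be a finite field. There is a map of homotopy ring spectra $K(\Var_{/k'}) \to K(\Var_{/k})$ with $\LL \mapsto \LL$ if and only if $k'$ embeds in $k$.
\end{cor}
\begin{proof}
An embedding gives such a map by base change. Conversely, compose the given map with point counting over $k$. Theorem \ref{main} produces a point $\Spec k \to \Spec k'$.
\end{proof}

\subsection{The Value $-1$}

For $E_\infty$-maps, one of the three exceptional values can often be excluded.

\begin{prop}
Let $k$ be a field in which $-1$ is a square, and let $R$ be an $E_\infty$-ring with $L_{K(1)} R \neq 0$ at the prime $2$. No $E_\infty$-map $K(\Var_{/k}) \to R$ sends $\LL$ to $-1$.
\end{prop}
\begin{proof}
By (E4) we may assume that $R = E$ has height $1$, with $p = 2$ and $\kappa$ algebraically closed. Then $E^0(BG)$ is the complex representation ring of $G$ tensored with $W(\kappa)$, and the $\chi_\alpha$ are the usual character values. Suppose that $q = -1$. By (E3), the class $\langle \A^{U_1} \rangle = P(-1)$ has value $-1$ at the non-trivial element. In particular $\delta_1 \neq 0$. If $k$ has characteristic $2$, this contradicts Proposition \ref{wild}.

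Otherwise, let a generator $g$ of $C_4$ act on $\A^1$ by $\sqrt{-1}$, and let $y$ be the character of the resulting class. Lemma \ref{noname} gives $(y-1)(y+1) = 0$. We have $y(1) = -1$. Since $\A^{U_1}$ is the sum of a trivial line and a sign line, $y(g^2) = 1$. The values $y(g)$ and $y(g^3)$ are conjugate over $W(\kappa)[1/2]$ and lie in $\{\pm 1\}$, so they are equal. The four values therefore sum to $\pm 2$. But this sum is $4$ times the multiplicity of the trivial representation, which lies in $W(\kappa)$.
\end{proof}

\begin{cor}
If $k$ is algebraically closed, every $E_\infty$-map from $K(\Var_{/k})$ to $K(K(\Sph))$ or $K(K(k))$ kills either $\LL$ or $\LL - 1$.
\end{cor}

\section{Point Counting as a Localization}

In this section $k$ is a finite field of characteristic $p$ with $q$ elements, and $k_m$ is its extension of degree $m$. We fix $n \geq 1$. The plan is to find one element whose inversion turns $L_{K(n)} K(\Var_{/k})$ into the $K(n)$-local sphere.

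\begin{nota}
We write $\widehat{M} = L_{K(n)} M$ and $\K = K(\Var_{/k})$. For a $k$-variety $T$ we write $\K_T = K(\Var_{/T})$. This is a $\K$-algebra by pullback. Point counting over $k_m$ is denoted by $\#_m$, both on $\K$ and on $\K_{\Spec k_m}$, and $\# = \#_1$.
\end{nota}

\subsection{The Element $e$}

Let $U$ be the additive group of $k$. It acts on $\A^1$ by translation, and we regard $\tau = [\A^1]_U$ and the constant class $\LL$ as maps $\Sigma^\infty_+ BU \to \K$.

The norm map from $L_{K(n)} \Sigma^\infty_+ BU$ to the function spectrum $\widehat{\Sph}^{BU_+}$ is an equivalence \cite{hovey_sadofsky}. Its composite with evaluation at the base point is the transfer. Evaluation has a section, so we may choose
\[
c: \Sph \to L_{K(n)} \Sigma^\infty_+ BU
\]
whose composite with the transfer is $1 \in \pi_0 \widehat{\Sph}$. Let $\lambda \in \pi_0 \widehat{\Sph}$ be the image of $c$ under the map collapsing $BU$ to a point. The element $v = 1 - q\lambda$ induces the identity on $K(n)$-homology, so it is a unit.

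\begin{defn}
We put $e = v^{-1}\, (\tau - \LL) \circ c \in \pi_0 \widehat{\K}$.
\end{defn}

The $U$-set $\A^1(k_m)$ consists of $q^{m-1}$ free orbits. Hence
\begin{equation}\label{count_e}
\#_m(e) = v^{-1}(q^{m-1} - q^m \lambda) = q^{m-1} .
\end{equation}

For a $\K$-module $M$, let $M_e$ be the $K(n)$-localization of $\widehat{M}[e^{-1}]$. The modules with $M_e = 0$ are closed under colimits.

\begin{defn}
A $k$-variety $T$ is \textbf{negligible} if $(\K_T)_e = 0$.
\end{defn}

A piecewise map $T' \to T$ induces a map of $\K$-algebras $\K_T \to \K_{T'}$, so if $T$ is negligible then so is $T'$. A finite disjoint union of negligible varieties is negligible.

\begin{lem}\label{Y_negligible}
For $N$ large, the variety $Y_N$ of Example \ref{Y_N} is negligible.
\end{lem}
\begin{proof}
Choose $N \geq 1$ with $J^N = 0$ in $K(n)^*(BU)$. By Lemma \ref{averaging}, the stable map
\[
\Delta = \sum_{a \in \F_p^N} \Delta_a : \Sigma^\infty_+ BU \to \Sigma^\infty_+ BU^N
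\]
is zero on $K(n)$-cohomology. By duality it is zero on $K(n)$-homology.

Let $f_1, \dots, f_N$ be the coordinates on $Y_N$. Let $(u_1, \dots, u_N) \in U^N$ act on the affine line over $Y_N$ as translation by $\sum u_i f_i$, and let $y: \Sigma^\infty_+ BU^N \to \K_{Y_N}$ be the class of this action. After restriction along $\Delta_a$, an element $u$ acts as translation by $u \sum a_i f_i$. For $a \neq 0$ we can rescale the line by the unit $\sum a_i f_i$, and so $\Delta_a^* y$ is the pullback of $\tau$. For $a = 0$ we get $\LL$. Thus $y \circ \Delta = p^N \tau - (\tau - \LL)$ over $Y_N$, and the image of $ve$ in $\pi_0 \widehat{\K}_{Y_N}$ is
\[
p^N\, \tau \circ c \; - \; y \circ \Delta \circ c .
\]
Both terms have Hurewicz image zero in $K(n)_0 \K_{Y_N}$. So $e$ acts as zero on $K(n)_* \K_{Y_N}$.
\end{proof}

\subsection{Descent}

A variety with large residue fields admits a piecewise map to $Y_N$, but not a canonical one. The next lemma removes the choice.

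\begin{lem}\label{descent}
Let $W$ and $T$ be $k$-varieties with $T$ negligible. Let $\mathcal{G} \subset i\Con_{/W}$ be the full subgroupoid of varieties that admit a piecewise map to $T$ over $k$, and let $I$ be its group completion. Then the $\K$-module $I$ satisfies $I_e = 0$.
\end{lem}
\begin{proof}
For $j \geq 0$, let $\mathcal{G}_j$ be the groupoid of objects of $i\Con_{/W}$ equipped with $j+1$ piecewise maps to $T$. It is equivalent to $i\Con_{/W \times T^{j+1}}$. Forgetting and repeating maps makes $\mathcal{G}_\bullet$ a simplicial object augmented over $\mathcal{G}$. All of these functors are compatible with disjoint unions and with products by $k$-varieties.

The functor $\mathcal{G}_j \to \mathcal{G}$ is a covering of groupoids, and its fiber over $X$ is $\Hom(X,T)^{j+1}$, where $\Hom(X,T)$ is the set of piecewise maps. This set is non-empty, so the simplicial set $\Hom(X,T)^{\bullet+1}$ is contractible. Hence $|\mathcal{G}|$ is the realization of the simplicial space $|\mathcal{G}_\bullet|$.

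Realizations of $E_\infty$-monoids are computed on underlying spaces, and group completion preserves colimits. Therefore $I$ is the colimit of a simplicial $\K$-module with terms $\K_{W \times T^{j+1}}$. Each variety $W \times T^{j+1}$ maps to $T$, so it is negligible.
\end{proof}

\begin{prop}\label{localization}
For $m \geq 2$ the variety $\Spec k_m$ is negligible. Point counting induces an equivalence $\K_e \simeq \widehat{\Sph}$.
\end{prop}
\begin{proof}
Choose $N$ so large that $Y_N$ is negligible and $Y_N(k) = \emptyset$. We argue by descending induction on $m \geq 1$. If $Y_N(k_m) \neq \emptyset$, as happens for all $m \geq N$, then $\Spec k_m$ is negligible.

Suppose then that $Y_N(k_m) = \emptyset$ and that $\Spec k_j$ is negligible for all $j > m$. The variety
\[
T = Y_N \amalg \coprod_{m < j < N} \Spec k_j
\]
is negligible. It has no point over $k_m$, and it has a point over every proper field extension of $k_m$. By Lemma \ref{spread}, a variety over $k_m$ admits a piecewise map to $T$ exactly when it has no $k_m$-rational points.

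Every variety over $k_m$ is canonically the disjoint union, in $\Con_{/k_m}$, of its finite set of rational points and the complement of that set. So $i\Con_{/k_m}$ is the product of the groupoid of finite sets and the groupoid of varieties without rational points, and $\#_m$ is induced by the first projection. The fiber of $\#_m: \K_{\Spec k_m} \to \Sph$ is therefore the module $I$ of Lemma \ref{descent}, with $W = \Spec k_m$. By that lemma and (\ref{count_e}), the map $\#_m$ induces an equivalence
\[
(\K_{\Spec k_m})_e \simeq L_{K(n)} \big( \widehat{\Sph}[1/q^{m-1}] \big).
\]
The right side is zero if $m \geq 2$, and it is $\widehat{\Sph}$ if $m = 1$.
\end{proof}

\subsection{The Splitting}

\begin{proof}[Proof of Theorem \ref{factor}]
Let $I$ now denote the fiber of $\#: \widehat{\K} \to \widehat{\Sph}$. It is a $K(n)$-local $\widehat{\K}$-module, and the unit splits it off $\widehat{\K}$ as a spectrum.

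Let $F$ be a finite $p$-local ring spectrum of type $n$, for instance the endomorphism spectrum of a type $n$ complex. The spectrum $\widehat{\K}[e^{-1}]$ is $E(n)$-local, because $L_n$ is smashing \cite{ravenel}. So its smash product with $F$ is $K(n)$-local. Proposition \ref{localization} then gives
\[
(\widehat{\K} \sma F)[e^{-1}] \simeq \widehat{\Sph} \sma F .
\]
Thus $\pi_*(I \sma F)$ is the $e$-power torsion in the ring $\pi_*(\widehat{\K} \sma F)$. It contains $1 - e$, by (\ref{count_e}). So $e^j = e^{j+1}$ in this ring for some $j$, and it follows that $e^j$ kills all of $\pi_*(I \sma F)$.

The limit of the tower $\cdots \xrightarrow{e} I \xrightarrow{e} I$ therefore vanishes after smashing with $F$. It is $K(n)$-local, so it is zero. This limit is the spectrum of $\widehat{\K}$-module maps from $\widehat{\K}[e^{-1}]$ to $I$. Consequently, if $e$ acts invertibly on a module $M$, then every module map $M \to \Sigma I$ is null.

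In particular the boundary map $\widehat{\Sph} \to \Sigma I$ is null, and $\#$ has a $\widehat{\K}$-linear section $s$. The element $\iota = s(1)$ satisfies $\iota^2 = s(\#(\iota)) = \iota$, and $\#$ identifies $\widehat{\K}[\iota^{-1}]$ with $\widehat{\Sph}$. We take $R_n = \widehat{\K}[(1-\iota)^{-1}]$.
\end{proof}

Note that $(R_n)_e = 0$, by Proposition \ref{localization}.

\subsection{Uniqueness}

We first show that the equation $\LL = q$ determines the image of $e$.

\begin{lem}\label{e_is_one}
Let $E$ be a Lubin--Tate spectrum of height $n$ at $p$, and let $\varphi: \K \to E$ be an $E_\infty$-map with $\varphi(\LL) = q$. Then $\varphi(e) = 1$.
\end{lem}
\begin{proof}
Let $\alpha: \Z_p^n \to U$ be non-zero. Choose $\rho: U \to C_p$ with $\rho \alpha \neq 0$, and let $U$ permute the coordinates of $\A^p$ through $\rho$. The translation action on $\A^1$ is free, so Lemma \ref{noname} gives
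\[
\varphi(\tau)\,\big( \rho^* P(q) - q^p \big) = 0 .
\]
Since $q$ is an integer, (E3) shows that $\chi_\alpha$ takes the second factor to $q - q^p \neq 0$. Hence $\chi_\alpha \varphi(\tau) = 0$. Also $\chi_0 \varphi(\tau) = q = |U|$. By (E2), $\varphi(\tau)$ is the class of the free orbit, that is, the transfer. So $\varphi(e) = v^{-1}(1 - q\lambda) = 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unique}]
Suppose first that $R$ is $K(n)$-local, so that $E_\infty$-maps $\K \to R$ are the same as $E_\infty$-maps $\widehat{\K} \to R$. We claim that $\varphi(\LL) = q$ if and only if $\varphi(\iota) = 1$.

If $\varphi(\iota) = 1$, then $\varphi$ factors through $\#$, and so $\varphi(\LL) = q$. Conversely, suppose that $\varphi(\LL) = q$ and $\varphi(\iota) \neq 1$. The factor of $R$ cut out by $1 - \varphi(\iota)$ is non-zero, so by (E4) it maps to a Lubin--Tate spectrum $E$. The composite $\widehat{\K} \to E$ factors through $R_n$, and it sends $e$ to $1$ by Lemma \ref{e_is_one}. It thus factors through $(R_n)_e = 0$, which is absurd.

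This proves the claim. The space in question is therefore the space of $E_\infty$-maps from $\widehat{\K}[\iota^{-1}] \simeq \widehat{\Sph}$ to $R$, and this is contractible.

Now let $\varphi: \K \to \Sph^\wedge_p$ be an $E_\infty$-map with $\varphi(\LL) = q$. For an $E_\infty$-algebra $B$ over $\Sph^\wedge_p$, let $\Pi(B)$ be the space of paths between the two $E_\infty$-maps $\K \to B$ induced by $\varphi$ and by $\#$. We must show that $\Pi(\Sph^\wedge_p)$ is contractible. The functor $\Pi$ preserves limits. By the first part, $\Pi(B)$ is contractible if $B$ is $K(n)$-local for some $n \geq 1$.

We have $(L_0 B)^\wedge_p = 0$, and chromatic fracture gives
\[
(L_n B)^\wedge_p \simeq (L_{n-1} B)^\wedge_p \times_{(L_{n-1} L_{K(n)} B)^\wedge_p} L_{K(n)} B .
\]
By induction on $n$, the space $\Pi((L_n B)^\wedge_p)$ is contractible for all $B$ and all $n$. Finally, chromatic convergence \cite{ravenel} gives $\Sph^\wedge_p \simeq \varprojlim_n (L_n \Sph^\wedge_p)^\wedge_p$.
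\end{proof}

Combining the classification with the uniqueness, we can drop the finite field from the statement.

\begin{cor}
For every prime $p$, the space of $E_\infty$-maps $K(\Var_{/\Z}) \to \Sph^\wedge_p$ that send $\LL$ to $p$ is contractible.
\end{cor}
\begin{proof}
Compose such a map with the unit of a Lubin--Tate spectrum. Theorem \ref{local} shows that the idempotent $[\Spec \F_p]$ is sent to $1$. So the space is unchanged if we replace $K(\Var_{/\Z})$ by its direct factor $K(\Var_{/\F_p})$, and Theorem \ref{unique} applies.
\end{proof}

\section{Conjectures and Further Questions}

Theorem \ref{factor} concerns point counting over the ground field itself. The Galois group acts on the points over an extension, and this suggests the following.

\begin{conj}
For all $d, n \geq 1$, counting $\F_{q^d}$-points with their Galois action exhibits $(L_{K(n)} \Sph)^{BC_{d+}}$ as a direct factor of $L_{K(n)} K(\Var_{/\F_q})$ at the characteristic.
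\end{conj}

Theorem \ref{local} says nothing when $\varphi(\LL)$ is a unit. Point counts over fields of characteristic different from $p$ are of this kind. One may ask whether every $E_\infty$-map $K(\Var_{/\Z}) \to \Sph^\wedge_p$ that sends $\LL$ to a unit of infinite order is, on components, a $p$-adic limit of point counts. The averaging argument does not apply here, since it needs arbitrarily large $p$-groups acting on an affine space of fixed dimension.

\begin{thebibliography}{99}

\bibitem{becerra_lupercio} E.~Becerra and E.~Lupercio, \emph{Additive torsion in the Grothendieck ring of varieties}, arXiv:2612.41640.

\bibitem{bgt} A.~Blumberg, D.~Gepner, and G.~Tabuada, \emph{Uniqueness of the multiplicative cyclotomic trace}, Adv. Math. \textbf{260} (2014).

\bibitem{bll} A.~Bondal, M.~Larsen, and V.~Lunts, \emph{Grothendieck ring of pretriangulated categories}, Int. Math. Res. Not. (2004).

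\bibitem{bgn} O.~Braunling, M.~Groechenig, and A.~Nanavaty, \emph{The standard realizations for the $K$-theory of varieties}, arXiv:2107.01168.

\bibitem{bmms} R.~Bruner, J.~P.~May, J.~McClure, and M.~Steinberger, \emph{$H_\infty$ ring spectra and their applications}, Lecture Notes in Math. 1176, Springer, 1986.

\bibitem{bsy} R.~Burklund, T.~Schlank, and A.~Yuan, \emph{The chromatic Nullstellensatz}, arXiv:2207.09929.

\bibitem{campbell} J.~A.~Campbell, \emph{The $K$-theory spectrum of varieties}, Trans. Amer. Math. Soc. \textbf{371} (2019).

\bibitem{cwz} J.~A.~Campbell, J.~Wolfson, and I.~Zakharevich, \emph{Derived $\ell$-adic zeta functions}, Adv. Math. \textbf{354} (2019).

\bibitem{campbell_zakharevich} J.~A.~Campbell and I.~Zakharevich, \emph{D\'evissage and localization for the Grothendieck spectrum of varieties}, Adv. Math. \textbf{411} (2022).

\bibitem{ellenberg_larsen} J.~Ellenberg and M.~Larsen, \emph{Positive motivic measures are counting measures}, J. Algebra (2013).

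\bibitem{ggn} D.~Gepner, M.~Groth, and T.~Nikolaus, \emph{Universality of multiplicative infinite loop space machines}, Algebr. Geom. Topol. \textbf{15} (2015).

\bibitem{hkr} M.~Hopkins, N.~Kuhn, and D.~Ravenel, \emph{Generalized group characters and complex oriented cohomology theories}, J. Amer. Math. Soc. \textbf{13} (2000).

\bibitem{hovey_sadofsky} M.~Hovey and H.~Sadofsky, \emph{Tate cohomology lowers chromatic Bousfield classes}, Proc. Amer. Math. Soc. \textbf{124} (1996).

\bibitem{klmms} A.~Kupers, E.~Lemann, C.~Malkiewich, J.~Miller, and R.~Sroka, \emph{Scissors automorphism groups and their homology}, arXiv:2408.08081.

\bibitem{larsen_lunts} M.~Larsen and V.~Lunts, \emph{Motivic measures and stable birational geometry}, Mosc. Math. J. \textbf{3} (2003).

\bibitem{nesterenko_suslin} Yu.~Nesterenko and A.~Suslin, \emph{Homology of the general linear group over a local ring, and Milnor's $K$-theory}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{53} (1989).

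\bibitem{nicaise_shinder} J.~Nicaise and E.~Shinder, \emph{The motivic nearby fiber and degeneration of stable rationality}, Invent. Math. \textbf{217} (2019).

\bibitem{quillen} D.~Quillen, \emph{Characteristic classes of representations}, Algebraic $K$-theory (Evanston, 1976), Lecture Notes in Math. 551, Springer, 1976.

\bibitem{ravenel} D.~Ravenel, \emph{Nilpotence and periodicity in stable homotopy theory}, Ann. of Math. Stud. 128, Princeton Univ. Press, 1992.

\bibitem{rokaeus} K.~R\"okaeus, \emph{The class of a torus in the Grothendieck ring of varieties}, Amer. J. Math. \textbf{133} (2011).

\bibitem{zakharevich} I.~Zakharevich, \emph{The $K$-theory of assemblers}, Adv. Math. \textbf{304} (2017).

\bibitem{zhang} B.~Zhang, \emph{Categorical motivic integration}, arXiv:2612.26371.

\end{thebibliography}

\end{document}
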